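# Ground states of domain patterns in hexagonal-orthorhombic ferroelastics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-size ground states of the Landau theory of hexagonal-orthorhombic ferroelastics due to Curnoe and Jacobs, at every temperature below the transition and every positive stiffness. In a clamped triangle of side $L$, oriented along the habit lines, the ground state converges to the infinitely nested star and its energy is $3\sqrt2\,\sigma L+o(L)$, where $\sigma$ is the wall tension. In a periodic square cell it converges to a checkerboard of squares and rhombi, with energy $(8/\sqrt3)\,\sigma L+o(L)$. Both patterns are unique, the second up to translation. The proofs rest on a parity property of the local rotation, which forces the walls between each pair of variants to bound a rectilinear region. We also bound $\sigma$ explicitly over a range of temperatures; the bounds coincide at the Barsch-Krumhansl temperature and in the stiff limit.

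## I. Introduction

A ferroelastic crystal cooled through its transition usually breaks into domains of differently strained variants. The hexagonal-orthorhombic (H-O) transition has three variants. Because a wall turns the lattice, most junctions of walls carry disclinations. The patterns that avoid this cost include the self-similar stars seen in lead orthovanadate [2] and Mg-Cd alloys [3].

Curnoe and Jacobs [1] showed numerically that a Landau theory with only two parameters, a temperature $\tau$ and a stiffness $\zeta$, reproduces these patterns. Their structures are metastable states of a periodic cell, and the ground state was not identified. Later work showed that the nested star is exactly stress-free in the linearized theory [4–6], as are crossing twins [5]. There are also very many irregular stress-free states [5], so compatibility alone selects no pattern. The closest result to ours is that of Ginster *et al.* [7]. For a sharp-wall version of the model with clamped boundary, they proved that the least energy is proportional to the wall tension in special triangles, and is larger by a logarithm in generic domains. That result fixes neither the coefficient nor the minimizer.

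We find both, for the full Landau energy. The star and the crossing-twin geometry are known; what is new is that each is the only optimal pattern in its setting. No symmetry, and no finiteness of the number of domains, is assumed of the competitors.

Section II gives the energy and the main theorem. Section III derives the parity property. Section IV uses it to find the stress-free patterns of least wall length. Section V reduces the Landau energy to wall length and bounds the tension. A gluing argument needed there is given in the Appendix.

## II. Strains and strain energy

Write $z=x+iy$, $u=u_1+iu_2$ and $\partial=(\partial_x-i\partial_y)/2$. The dilatation $e_1$, the rotation $\omega$ ($-\omega_3$ in Ref. 1) and the order parameter $\phi=e_2+ie_3$ are
$$\partial u=e_1+i\omega,\qquad \bar\partial u=\phi .$$
They obey the compatibility relation
$$\bar\partial(e_1+i\omega)=\partial\phi. \tag{1}$$
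With strains in units of their value at the transition, the density of Ref. 1, Eq. (11), is proportional to
$$\tfrac{\zeta}{2}e_1^2+\tfrac{\tau}{2}|\phi|^2-\operatorname{Re}\phi^3+\tfrac12|\phi|^4+\tfrac12|\nabla\phi|^2. \tag{2}$$
We fix $\zeta>0$ and $\tau<1$, that is, $T<T_c$. The minima then have $|\phi|=s=(3+\sqrt{9-8\tau})/4>1$.

We subtract the minimum value and measure strain in units of $s$, length in units of $1/s$ and energy in units of $s^2$. With $\delta=1/s$ and $\xi=\zeta/s^2$, the energy of a region $U$ becomes
$$E(u;U)=\int_U\Big[\tfrac12|\nabla\phi|^2+V(\phi)+\tfrac{\xi}{2}e_1^2\Big], \tag{3}$$
$$V=\tfrac12(|\phi|^2-1)^2+\delta\big(\tfrac32|\phi|^2-\operatorname{Re}\phi^3-\tfrac12\big).$$
For $\phi=re^{i\vartheta}$,
$$V=\tfrac12(r-1)^2[r^2+(1-\delta)(2r+1)]+\delta r^3(1-\cos3\vartheta).$$
So $V$ vanishes only at the variants $\phi_j=e^{2\pi i(j-1)/3}$, $j=1,2,3$. It is comparable to $d^2+d^4$, where $d$ is the distance to the nearest variant. The *axes* of variant $j$ are its two principal directions, the unit complex numbers $t$ with $t^2=\pm\phi_j$.

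We consider two domains $\Omega$, each with a distinguished pattern.

**(a) Periodic cell.** Here $\Omega$ is the unit square with sides along $x$ and $y$, and $u$ is periodic, as in Ref. 1. In the *checkerboard*:

- variant 2 fills a square of side $1/\sqrt3$ centred at $(0,0)$, with sides at $30^\circ$ and $120^\circ$;
- variant 3 fills an equal square centred at $(\frac12,\frac12)$, with sides at $60^\circ$ and $150^\circ$;
- variant 1 fills the two $30^\circ$ rhombi that remain.

The squares touch at their corners, and every junction is a $(1,3,5,3)$ node in the notation of Ref. 1. The wall length is $\Lambda=8/\sqrt3$.

**(b) Clamped triangle.** Here $\Omega$ is an equilateral triangle of unit side whose edge $j$ bisects the axes of variant $j$, and $u=0$ on $\partial\Omega$. Along these habit lines a variant fits the undeformed matrix.

On edge $j$ erect the inward isosceles triangle $F_j$ with base angles $15^\circ$. The three apexes span a triangle $\Omega'$, the image of $\Omega$ under the central homothety of ratio $-(2-\sqrt3)$. In the *nested star*, variant $j$ fills $F_j$ and the spike between $\Omega'$ and the vertex opposite edge $j$. The triangle $\Omega'$ holds the image of the whole pattern. The wall length is
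$$\Lambda=\frac{3(\sqrt6-\sqrt2)}{1-(2-\sqrt3)}=3\sqrt2 .$$

**Theorem.** *For every $\tau<1$ and $\zeta>0$ there is a tension $\sigma>0$, given by Eq. (10), such that in both cases*
$$\inf_u E(u;L\Omega)=\sigma\Lambda L+o(L)\qquad(L\to\infty). \tag{4}$$
*If $E(u_L;L\Omega)\le\sigma\Lambda L+o(L)$, then $\phi_L(L\,\cdot)$ converges in $L^2(\Omega)$ to the checkerboard, up to translations, in case (a), and to the nested star in case (b). For $-20\le\tau<1$,*
$$\frac{\sqrt3}{2}\Big[1+\frac{(s-3)^2}{\zeta}\Big]^{-1/2}\le\sigma\le\frac{\sqrt3}{2}. \tag{5}$$

## III. Variant-variant walls

A *stress-free pattern* is a displacement $u\in H^1(\Omega)$ with $e_1=0$ and with $\phi$ a function of bounded variation (BV) taking only the values $\phi_j$. We write $\Omega_j$ for the region of variant $j$, $J$ for the jump set of $\phi$, and $\ell$ for its length. We use the standard trace, slicing and chain rules for BV functions [8]; statements about sets hold up to null sets.

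By Eq. (1), $\omega$ is also BV, and its derivative is carried by $J$. Across a wall with unit tangent $t$, the jumps satisfy
$$[\phi]=-i[\omega]\,t^2. \tag{6}$$
The difference of the two variants other than $j$ is $\pm i\sqrt3\,\phi_j$. Hence $[\omega]=\pm\sqrt3$ on every wall, and a wall between those two variants runs along an axis of variant $j$. These are the known wall orientations [1,9]. We call such a wall *type $j$*, and let $\ell_j$ be the total length of that type.

Now consider $f=\exp(i\pi\omega/\sqrt3)$. It changes sign across every wall and has no other variation. So $f^2$ has zero derivative and is constant, and after multiplying by a constant we have $f=\pm1$.

The function $f\,(1-2\cdot\mathbf 1_{\Omega_j})$ changes sign across walls of type $j$. Across the other walls both factors change sign, so it does not jump. Let $P_j$ be the set where it equals $-1$. We have proved the following.

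**Parity property.** *The boundary of $P_j$ in $\Omega$ consists exactly of the walls of type $j$, and so is parallel to the axes of variant $j$. Every point lies in one or two of the sets $P_1,P_2,P_3$. If $i,j,k$ are distinct, then $\Omega_j$ is the complement of the symmetric difference $P_i\triangle P_k$.*

We also need a constraint on lines. The stretch along an axis of variant $j$ is $\pm(3\cdot\mathbf 1_{\Omega_j}-1)/2$. It integrates to zero along any chord on whose ends $u$ agrees. This gives the *chord rule*: variant $j$ occupies exactly one third of almost every such chord parallel to one of its axes.

## IV. Static structures

We show that every stress-free pattern has $\ell\ge\Lambda$, with equality only for the pattern named in the theorem.

### A. Periodic cell

The checkerboard is admissible. Take $\omega=0$ on the squares, $\omega=\sqrt3$ on the rhombus with sides at $30^\circ$ and $60^\circ$, and $\omega=-\sqrt3$ on the other rhombus. Then Eq. (6) holds on every wall. Both $\phi$ and $\omega$ have zero mean, so $u$ is periodic.

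Now take any periodic pattern with $\ell\le8/\sqrt3$. Since $\phi$ has zero mean, each variant has area $1/3$.

By the chord rule, almost every horizontal or vertical line crosses $\partial\Omega_1$ at least twice. That boundary consists of the walls of types 2 and 3, whose unit normals $n$ have $|n_x|+|n_y|=(1+\sqrt3)/2$. Therefore $\ell_2+\ell_3\ge8/(1+\sqrt3)$, and
$$\ell_1\le\frac{8}{\sqrt3}-\frac{8}{1+\sqrt3}<2. \tag{7}$$

Let $m_j=\min(|P_j|,1-|P_j|)$. The boundary of $P_j$ decomposes into countably many simple closed rectifiable loops whose lengths add up to $\ell_j$ (Ref. 10, §4.2.25). Each loop follows the axes of variant $j$. There are two possibilities.

*Some loop winds around the torus.* Then at least two do, because their homology classes sum to zero. Each is at least as long as a nonzero lattice vector measured in the taxicab norm of those axes. This gives $\ell_j\ge2$ for $j=1$, and $\ell_j\ge1+\sqrt3$ for $j=2,3$.

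*No loop winds.* A loop of length $\lambda$ then lifts to a closed curve in the plane, contained in a rectangle of perimeter at most $\lambda$. It encloses area at most $\lambda^2/16$, with equality only for a square. The indicator of $P_j$ differs by a constant from the signed sum of the projected indicators of the enclosed regions. So $P_j$ or its complement is covered by those regions, and $m_j\le\ell_j^2/16$. For $m_j>0$, equality requires a single square.

Put $a_j=\min(m_j,\frac13)$. Equation (7) rules out winding for $j=1$, and $1+\sqrt3>4/\sqrt3$. So in all cases
$$\ell_j\ge4\sqrt{a_j}. \tag{8}$$
Replacing $P_i$ or $P_k$ by its complement leaves $P_i\triangle P_k$ equal to $\Omega_j$ or its complement, which has area at least $1/3$. Thus $a_i+a_k\ge1/3$ for every pair.

Let $a$ be the smallest $a_j$. If $a\ge1/6$, then $\ell\ge12/\sqrt6>8/\sqrt3$, contrary to assumption. Otherwise
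$$\ell\ge4\sqrt a+8\sqrt{\tfrac13-a}.$$
The right side is concave on $[0,\frac16]$, with end values $8/\sqrt3$ and $12/\sqrt6$. Hence $a=0$ and $\ell=8/\sqrt3$.

It remains to identify the pattern. The three lengths must be $0$, $4/\sqrt3$ and $4/\sqrt3$, and Eq. (7) shows that the zero is $\ell_1$. So $P_1$ is empty or everything, and the boundaries of $P_2$ and $P_3$ are single squares of area $1/3$. By the parity property, $\Omega_2$ and $\Omega_3$ are these squares, with the orientations they have in the checkerboard.

Either square, when centred at the origin, cuts the horizontal line at height $y$ in the same length $h(y)$. This function has period 1. On $|y|\le\frac12$ it equals $2/3$ for $|y|\le(1-1/\sqrt3)/4$, vanishes for $|y|\ge(1+1/\sqrt3)/4$, and is linear in between. So $h(y)+h(y+\frac12)=2/3$.

If the centres have heights $y_2$ and $y_3$, the chord rule requires $h(y-y_2)+h(y-y_3)=2/3$. This forces $y_3-y_2=\frac12$ modulo 1. The same argument applies to $x$, and the pattern is a translate of the checkerboard.

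### B. Clamped triangle

The star is a stress-free pattern with $u=0$ on $\partial\Omega$, and its displacement on $\partial\Omega'$ is a rigid motion [4–6]. One can check this from Eq. (6): $\omega=\mp1$ on the $F_j$, and it changes by $\pm\sqrt3$ with each generation.

Take any clamped pattern. On an edge with tangent $t$, the condition $u=0$ gives $\phi=-i\omega t^2$ for the traces. The edge tangents satisfy $t_j^2=\pm i\phi_j$, with the same sign for all $j$. So the trace of $\phi$ on edge $j$ is $\phi_j$, and $\omega$ has the same trace on all three edges. We choose the sign of $f$ so that $f=1$ on $\partial\Omega$. Then $\mathbf 1_{P_j}$ has trace 1 on edge $j$ and trace 0 on the other edges.

Let $\nu_j$ be the inward normal of edge $j$, and $n$ the outward normal of $P_j$. The divergence theorem gives
$$1=\int_{\Omega\cap\partial P_j}n\cdot\nu_j\le\frac{\ell_j}{\sqrt2}, \tag{9}$$
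because the axes of variant $j$ lie at $45^\circ$ to $\nu_j$. Summing over $j$ gives $\ell\ge3\sqrt2$.

Suppose equality holds. Then $n$ takes only the two values $b_j^\pm=e^{\pm i\pi/4}\nu_j$. So $\mathbf 1_{P_j}$ is nonincreasing along both directions $b_j^\pm$. It therefore vanishes on any chord in either direction that enters through another edge. Consequently $P_j\subset T_j$, where $T_j\subset\Omega$ is the right isosceles triangle with hypotenuse edge $j$.

The legs of the $T_j$ cut $\Omega$ into seven pieces:

- the three triangles $F_j$, each lying in $T_j$ only;
- three darts $W_j=(T_i\cap T_k)\setminus T_j$;
- the hexagon $T_1\cap T_2\cap T_3$.

The hexagon is $\Omega'$ together with a right isosceles cap $K_j$ on each side of $\Omega'$. The spike of variant $j$ in the star is $W_j\cup K_j$. We determine the pattern on $F_j$, $W_j$ and $K_j$ in turn.

*The triangles.* A point of $F_j$ can lie only in $P_j$, so it belongs to variant $j$.

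*The darts.* Outside $T_1$, variant 1 coincides with $P_2\cap P_3$, and so lies within $W_1$. In the star it fills $W_1$. Now $\Omega\setminus T_1$ is the union of two regions, each swept by complete chords parallel to a leg of $T_1$. These legs are axes of variant 1. By the chord rule, variant 1 has the same area in each region as it has in the star. So it fills $W_1$, and $W_1\subset P_2\cap P_3$.

*The caps.* One of the directions $b_2^\pm$ makes the angle $75^\circ$ with $\nu_1$. A ray in that direction from a point of $K_1$ leaves through a leg and enters $W_1\subset P_2$. Monotonicity gives $K_1\subset P_2$. Likewise $K_1\subset P_3$, so variant 1 fills $K_1$.

The same arguments apply for $j=2,3$. The strain therefore agrees with that of the star on the connected ring $\Omega\setminus\Omega'$. So does the displacement, since both displacements vanish on $\partial\Omega$.

After subtracting a rigid motion we have a clamped pattern in $\Omega'$, whose edges are parallel to those of $\Omega$. Its wall length is at most $3\sqrt2(2-\sqrt3)$, which is again the least possible. By induction the pattern is the infinitely nested star.

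## V. Wall tension

### A. Reduction to wall length

The sharp twin $w_0=-x/2+\sqrt3|y|+iy/2$ has variant 2 above the $x$ axis and variant 3 below. Let $w$ be its convolution with a radial mollifier supported in the unit disc. We define
$$\sigma=\inf\Big\{\lambda^{-1}E\big(w+v;(0,\lambda)\times\mathbb R\big):\ \lambda>0,\ v\in C_c^\infty\big((0,\lambda)\times\mathbb R\big)\Big\}. \tag{10}$$
This allows the wall to have any two-dimensional internal structure.

We also need a tension without boundary conditions. Let $N(\phi)$ be the variant nearest to $\phi$. Consider centred squares $Q_n$ of side $R_n\to\infty$, and fields $u_n$ for which $N(\phi_n)$ differs from the twin on an area $o(R_n^2)$. Define $\sigma_*$ as the infimum of $\liminf E(u_n;Q_n)/R_n$ over such sequences. A diagonal sequence attains it.

The map $u(z)\mapsto-e^{i\pi/6}u(e^{-i\pi/6}z)$ preserves $E$, permutes the variants and turns walls by $30^\circ$. All twelve oriented walls therefore have the same $\sigma$ and the same $\sigma_*$.

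*Lower bound.* Let $U$ be $\Omega$ or a square, and suppose $E(u_n;L_nU)\le CL_n$ with $L_n\to\infty$. The density dominates $\sqrt{2V}|\nabla\phi|$. The Modica-Mortola argument [11] then shows that $\sigma_*>0$, and that a subsequence of $\phi_n(L_n\cdot)$ converges in $L^2$ to a BV function with values $\phi_j$. The rescaled dilatation tends to zero in $L^2$. By Korn's inequality the limit is a stress-free pattern, and it inherits periodic or clamped conditions.

For every open $U'\subset U$,
$$\liminf L_n^{-1}E(u_n;L_nU')\ge\sigma_*\,\mathcal H^1(J\cap U'), \tag{11}$$
where $\mathcal H^1$ denotes length. This follows by blow-up [12]. At almost every point of $J$, the limit pattern in shrinking squares aligned with the wall tends to a twin. A diagonal sequence is then admissible in the definition of $\sigma_*$. So the limiting energy measure has density at least $\sigma_*$ on $J$.

*Upper bound.* We mollify and then correct, as in Ref. 13. Dilate the checkerboard or the star by $L$ and mollify it. The energy density is bounded, and vanishes at distance greater than 1 from the walls. Except for a bounded length at its ends, each straight wall is a copy of $w$. Along it we add, end to end, copies of a nearly optimal $v$ from Eq. (10).

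For the star we correct only the first $k$ generations. The remaining walls form a connected set of length $O((2-\sqrt3)^kL)$, and cost that much energy plus $O(1)$. To keep $u=0$ on the boundary, we continue $u$ affinely across each edge before mollifying. We then cut it off within a bounded distance of the vertices, at cost $O(1)$. Letting $L\to\infty$ and then $k\to\infty$, and optimizing $v$, gives
$$\limsup L^{-1}\inf_uE(u;L\Omega)\le\sigma\Lambda. \tag{12}$$

The Appendix proves that $\sigma\le\sigma_*$. Equations (11) and (12), with $\ell\ge\Lambda$, then give $\sigma=\sigma_*$ and Eq. (4). If $E(u_L;L\Omega)\le\sigma\Lambda L+o(L)$, every limit pattern has $\ell=\Lambda$. Section IV identifies it, which proves the convergence statement.

### B. Explicit bounds

Write $\phi=-\frac12+p+iq$. The planar wall $p=e_1=0$, $q=\frac{\sqrt3}{2}\tanh\frac{\sqrt3y}{2}$ has $V=\frac12(q^2-\frac34)^2$ and tension $\sqrt3/2$. Hence $\sigma=\sigma_*\le\sqrt3/2$.

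For the lower bound we use a null Lagrangian, in the manner of Jin and Kohn [14]. Let $u=w+v$ as in Eq. (10). Then $e_1+p=\partial_xv_1$ and $e_1-p=\partial_yv_2$, while $q-\frac12(\partial_yv_1+\partial_xv_2)$ depends only on $y$. Integrating $(e_1+p)q_y$ by parts gives
$$\int p\,q_y=-\int e_1(q_y+p_x). \tag{13}$$
Also $\int(q_y+p_x)^2\le\int|\nabla\phi|^2$, since $\int(p_xq_y-p_yq_x)=0$.

Put $\mu=1-3\delta$, and define on the $(p,q)$ plane
$$\Phi=\tfrac34q-\tfrac13q^3-(1-2\delta)p^2q,\qquad A=(\Phi_p,\ \Phi_q+\mu p).$$
Expansion gives the identity
$$2V-|A|^2=(1-\delta)\,p^2\big[4(4\delta-1)q^2+\delta(3-2p)^2\big]. \tag{14}$$
The right side is nonnegative for $\frac14\le\delta<1$, that is, for $-20\le\tau<1$.

The function $\Phi$ increases by $\sqrt3/2$ along each vertical line. Equation (13) and the Cauchy-Schwarz inequality therefore give
$$
\begin{aligned}
\tfrac{\sqrt3}{2}\lambda&=\int A\cdot(p_y,q_y)+\mu\int e_1(q_y+p_x)\\
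&\le\|\nabla\phi\|_2\big(\|\sqrt{2V}\|_2+|\mu|\,\|e_1\|_2\big)\le(1+\mu^2/\xi)^{1/2}E .
\end{aligned}
$$
Since $\mu^2/\xi=(s-3)^2/\zeta$, this proves Eq. (5).

At $\tau=-9$ we have $s=3$ and the bounds coincide for every $\zeta$. The planar wall of Barsch and Krumhansl [15] is then optimal among all two-dimensional walls. In the units of Eq. (2) the tension is $s^3\sigma$, so the periodic cell has ground-state energy $108L+o(L)$ at this temperature. For $(\tau,\zeta)=(-20,100)$ and $(0.8,1000)$, both simulated in Ref. 1, the bounds differ by at most $0.5\%$.

## VI. Summary

The two-parameter Landau theory selects definite patterns at large size. A clamped triangle selects the star, with nesting to every order. A periodic square cell selects the checkerboard of $(1,3,5,3)$ nodes. The stars found in periodic simulations are thus not the large-size ground state of that cell. Temperature and stiffness enter the leading energy only through $\sigma$, so soft and stiff materials have the same limiting ground states.

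The theorem holds at fixed $\tau$ and $\zeta$ and gives no rate of convergence; soft systems may need very large sizes. It uses the linearized strain, as the energy of Ref. 1 does, and makes no claim about the dynamics. Other cell shapes, and the value of $\sigma$ at general parameters, remain open.

## Appendix

We prove $\sigma\le\sigma_*$ by cutting a long piece out of a nearly optimal wall and joining it to $w$. Joining along curves that miss the minority variants is an idea from the two-variant theory of Conti and Schweizer [16]. Here the cut must also cross the wall, which we arrange by descending through scales.

Constants $C$ depend only on $\tau$ and $\zeta$. A *variant map* is an affine displacement with the strain $e^{(j)}$ of a variant. With $e(u)$ the strain tensor and $\nabla^2u$ the Hessian, set
$$G_j(u;U)=\int_U\big(|e(u)-e^{(j)}|^2+|e(u)-e^{(j)}|^4+|\nabla^2u|^2\big),$$
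so that $E\le CG_j$.

Equation (1) gives $\Delta e_1=4\operatorname{Re}\partial^2\phi$. Caccioppoli's inequality and Eq. (1) then give the *interior estimate*: $\int_U|\nabla^2u|^2$ is at most $C$ times the energy in the unit neighbourhood of $U$.

### 1. Removing islands

**Lemma 1.** *There is $\eta_0>0$ with the following property. Let $B$ be a disc of radius $\rho\ge1/\eta_0$. Suppose $\mathcal E:=E(u;4B)\le\eta_0\rho$, and $N(\phi)=\phi_j$ on all but a fraction $\eta_0$ of $4B$. Then $u$ can be changed inside a concentric disc $B_t$, $\rho<t<2\rho$, remaining locally $H^2$, so that $G_j(u;B_t)\le C\mathcal E$.*

We use a theorem of Cagnetti, Chambolle and Scardia (Ref. 17, Theorem 4.1). Let $u'$ be a special function of bounded deformation on a disc, with square-integrable strain and a jump set of length $l$. Then there is $v\in H^1$ with $\int|e(v)|^2\le C\int|e(u')|^2$, equal to $u'$ outside a set of perimeter at most $Cl$. The constant is independent of the radius.

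*Proof.* By the coarea formula, for some $c\in(\frac14,\frac12)$ the set $S=\{|\phi-\phi_j|>c\}$ has perimeter at most $C\mathcal E$ in $4B$. It fills less than half of $4B$, so $|S|\le C\mathcal E^2$.

Subtract a variant map from $u$, and apply the cited theorem to $u\mathbf 1_{4B\setminus S}$. After subtracting a rigid motion, Korn's inequality gives $\int|\nabla v|^2\le C\mathcal E$. Moreover $v=u$ outside a set of perimeter at most $C\mathcal E$ and area at most $C\mathcal E^2$.

For small $\eta_0$, most circles $\partial B_t$ miss that set. By Fubini's theorem and the interior estimate we can choose one on which $u=v$ and
$$\int_{\partial B_t}|\nabla u|^2+\int_Z|\nabla^2u|^2\le C\mathcal E/\rho,\qquad Z=B_t\setminus B_{t-1}.$$
Radial integration gives $\int_Z|\nabla u|^2\le C\mathcal E/\rho$ as well.

Let $h$ be the harmonic extension of $u|_{\partial B_t}$. Dirichlet's principle gives $\int|\nabla h|^2\le C\mathcal E$. With $\vartheta$ the polar angle, Fourier series give
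$$\int_Z|\nabla h|^2\le2\int_{\partial B_t}|\nabla u|^2,\qquad \int_{B_t}|\nabla^2h|^2\le\frac{2}{t^2}\int_{B_t}|\nabla\partial_\vartheta h|^2 .$$
Both right sides are at most $C\mathcal E/\rho$. For the second, apply Dirichlet's principle with $\partial_\vartheta u$, cut off across $Z$, as competitor.

Replace $u$ in $B_t$ by $h+\chi(u-h)$, where $\chi$ rises from 0 to 1 across $Z$. Since $u-h$ vanishes on $\partial B_t$, the new field satisfies $\int|\nabla u|^2\le C\mathcal E$ and $\int|\nabla^2u|^2\le C\mathcal E/\rho\le C$. Ladyzhenskaya's inequality then gives $\int|\nabla u|^4\le C\mathcal E$. Restore the subtracted affine maps. ∎

### 2. Flatness

**Lemma 2.** *For each small $\eta>0$ there are $\kappa>0$ and $r_0$ with the following property. Let $Q$ be a centred square of side $r\ge r_0$. Suppose $E(u;Q)\le(\sigma_*+\kappa)r$, and $N(\phi)$ differs from the twin on at most $1/50$ of $Q$. Then for some height $y_0$ with $|y_0|\le r/40$:*

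- *$N(\phi)$ differs from the twin shifted to $y_0$ on at most a fraction $\eta$ of $Q$;*
- *the energy in $Q\cap\{|y-y_0|>\eta r\}$ is at most $\eta r$.*

*Proof.* Otherwise take counterexamples with $\kappa\to0$ and $r\to\infty$. By Eq. (11) they converge to a pattern in the unit square with $\ell\le1$, differing from the twin on area at most $1/50$.

The vertical lines that do not cross $\partial\Omega_2$ have measure at most $1/25$. Suppose their measure is positive. Then in the upper or the lower half of the square, all horizontal lines but a set of measure $1/50$ cross $\partial\Omega_2$. This would give $\ell^2\ge(24/25)^2+(12/25)^2>1$.

So almost every vertical line crosses $\partial\Omega_2$, and $\ell\le1$ forces a single horizontal wall. Equation (11), applied to a thin band around that wall, accounts for all the energy. This is a contradiction. ∎

### 3. Descent to two points of the wall

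Take a sequence attaining $\sigma_*$, in squares of side $R\to\infty$. Fix small $\theta$ and $\eta$, and take $r_0$ large. Constants $C_\theta$ may depend on $\theta$. Constants $C_0$ may depend on $\theta$, $\eta$ and $r_0$, but not on $R$.

By Eq. (11), the energy divided by $R$ concentrates uniformly on the $x$ axis. For large $R$, Lemma 2 therefore applies to the two squares of side $r=\theta R$ centred at $\pm(\frac12-\theta)R$.

In each of these we construct nested squares $Q_k$ of side $r_k=2^{-k}r$. Let $y_k$ be the wall height in $Q_k$. Two squares of half the side, centred at height $y_k$, fit side by side in $Q_k$. One of them has at most half the energy, and its mismatch fraction is at most $4\eta$. Call it $Q_{k+1}$. Lemma 2 applies again, and $|y_{k+1}-y_k|\le5\eta r_{k+1}$.

We stop at the last $m$ with $r_m\ge r_0$. Let $z_k$ be the point at height $y_k$ on the vertical midline of $Q_k$, and call $z_m$ a *tip*.

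Join the points $z_k+ir_k/4$ of each descent in order, and join the two outermost points by a segment. This is the upper path. The points $z_k-ir_k/4$ give the lower path. Together with vertical segments through the tips, the paths enclose a region $\Pi$.

Cover the paths by discs $B_i$ of radius $\rho_i=r_k/100$ in generation $k$, and $r/100$ on the two long segments. Space consecutive centres about half a radius apart. Each $4B_i$ has energy at most $C\eta\rho_i$. It carries variant 2 (upper path) or variant 3 (lower path) on all but a fraction $C\eta$ of its area.

The discs $4B_i$ have bounded overlap, and overlapping discs have comparable radii. Split them into a bounded number of disjoint families and apply Lemma 1 to one family at a time. For small $\eta$ the hypotheses persist, with larger constants. The total energy rises by at most $C_\theta\eta R$, and afterwards $G_j(u;B_i)\le C\eta\rho_i$ for every $i$, with $j=2$ or $3$.

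### 4. Joining

Korn's inequalities give variant maps $a_i$ with
$$\int_{B_i}\big(|\nabla(u-a_i)|^\gamma+\rho_i^{-\gamma}|u-a_i|^\gamma\big)\le C\eta\rho_i,\qquad\gamma=2,4. \tag{A1}$$
Put $d_i=(\eta\rho_i)^{1/2}$. Consecutive maps differ on $B_i$ by at most $Cd_i$, and their gradients by at most $Cd_i/\rho_i$.

In the *tip disc*, of radius $r_m/3$ about a tip, the interior estimate shows that $u$ differs from either adjacent $a_i$ by at most $C_0$ in $H^2$, and hence uniformly.

Let $a^\pm$ be the maps of one largest disc on the upper and lower path. We sum the differences of gradients from the largest discs down, and the differences of values from the tip up. Both sums are geometric, and give
$$|\nabla a_i-\nabla a^\pm|\le C_\theta d_i/\rho_i,\qquad|a_i(z_m)-u(z_m)|\le C_\theta d_i+C_0 . \tag{A2}$$
Here $z_m$ is the nearer tip, or either tip for the largest discs.

Translate so that the tips are $0$ and $z'=X+iY$, with $X\ge(1-3\theta)R$. Add a rigid motion so that $u(0)=w(0)$ and $\nabla a^+$ is the upper gradient of $w_0$. Then $\nabla a^-$ is the lower gradient plus a rotation $\alpha$.

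The change of $a^+-a^-$ between the tips is $2\sqrt3\,Y-i\alpha z'$. By Eq. (A2) it is at most $C_\theta(\eta R)^{1/2}$ in modulus. Taking imaginary and then real parts, and setting $c=u(z')-w(X)$, we obtain
$$R|\alpha|+|Y|+|c|\le C_\theta(\eta R)^{1/2}. \tag{A3}$$

Let $\beta$ be a smooth cutoff, equal to 1 within $2r$ of $z'$ and to 0 beyond $3r$. The field
$$W(z)=w\big(z-iY\beta(z)\big)+c\,\beta(z)$$
has a wall through both tips and agrees with $u$ at them. By Eqs. (A2) and (A3), on each $B_i$,
$$|W-a_i|+\rho_i|\nabla(W-a_i)|+\rho_i^2|\nabla^2W|\le C_\theta d_i+C_0 . \tag{A4}$$

Smooth the indicator of $\Pi$ within the $B_i$ and the tip discs. This gives a cutoff $\chi$ with $|\nabla^k\chi|\le C\rho_i^{-k}$ on $B_i$, for $k=1,2$. Set $\tilde u=\chi u+(1-\chi)W$. Then $\tilde u-w$ is a compactly supported $H^2$ field. By density it is admissible in Eq. (10), in a strip of width $\lambda$ with $(1-3\theta)R\le\lambda\le(1+C\theta)R$.

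The energy of $\tilde u$ in that strip has four parts.

1. Where $\chi=1$, it is at most $\sigma_*R+C_\theta\eta R+o(R)$.
2. On $B_i$, Eqs. (A1) and (A4) bound it by $C_\theta\eta\rho_i+C_0$. The sum over $i$ is at most $C_\theta\eta R+C_0\log R$.
3. The tip discs contribute at most $C_0$.
4. Where $\chi=0$, the wall of $W$ has length at most $C\theta R$ and bounded energy density. Away from that wall only $\beta$ contributes, at most $C_\theta\eta R$ by Eq. (A3).

Dividing by $R$ and letting $R\to\infty$ gives
$$(1-3\theta)\sigma\le\sigma_*+C\theta+C_\theta\eta .$$
Letting $\eta\to0$ and then $\theta\to0$ proves $\sigma\le\sigma_*$.
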